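\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Irr}{Irr}

\title{A direct proof of Donovan's conjecture for abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that there are only finitely many Morita equivalence
classes of $2$-blocks with a given abelian defect group. After the reductions
of Fong--Reynolds and K\"ulshammer, such a block is generated by its centre
and commuting images of blocks of quasisimple groups and of groups of odd
order. It is therefore obtained from the tensor product of these blocks by a
change of centre, and only finitely many centres occur. No Frobenius numbers
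and no reduction theorem for Cartan invariants are needed.
\end{abstract}

\section{Introduction}

\begin{main}
Let $k$ be an algebraically closed field of characteristic $2$ and let
$d\ge0$. The blocks of finite group algebras $kG$ with abelian defect groups
of order at most $2^d$ fall into finitely many Morita equivalence classes.
\end{main}

\paragraph{Known results.}
Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS} described the $2$-blocks
of quasisimple groups with abelian defect groups, and deduced the theorem for
elementary abelian defect groups. The main theorem of Eaton and Livesey
\cite{EL1} is the case of rank at most $4$ or order at most $64$. They proved
the statement above in \cite{EL2}, and with Eisele extended it to discrete
valuation rings \cite{EEL}. A recent preprint of OpenAI \cite{OAI} presents a
proof of Donovan's conjecture for all defect groups, by a much longer argument
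that involves sheaves on reductive groups.

The simplest previous proof known to us, also for the main theorem of
\cite{EL1}, is that of \cite{EL2}. Besides K\"ulshammer's reduction and the
description of the quasisimple case, it rests on:
\begin{enumerate}\itemsep0pt
\item Kessar's theorem \cite{Ke}, which splits the problem into bounding Cartan
invariants and bounding Morita--Frobenius numbers;
\item D\"uvel's reduction of the Cartan bound to quasisimple groups
\cite[Theorem 3.2]{Du};
\item the theory of strong Frobenius numbers \cite[\S3]{EL1}, with separate
results on Morita equivalences, extensions of index $p$ and central quotients;
\item D\"uvel's reduction to groups with central Fitting subgroup and normal
components \cite[Theorem 1.11]{Du};
\item the generalised Fitting subgroup and Schreier's conjecture.
\end{enumerate}

\paragraph{What is new.}
The statement of the Main Theorem is known. Our contribution is a proof that
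uses none of (1)--(5), and no result of \cite{EL1,EL2,EEL,OAI}. It has two new
steps, both valid for every prime and independent of the classification of
finite simple groups.
\begin{itemize}\itemsep0pt
\item Theorem~\ref{structure} climbs a chief series to write a block as
$b=\varphi(c)Z(b)$, where $c$ is a tensor product of blocks of quasisimple
groups and $p'$-groups.
\item Lemma~\ref{finite} observes that such a $b$ equals $c\otimes_{Z(c)}Z(b)$
modulo torsion. This gives finiteness directly, and deals with extensions and
central quotients at the same time.
\end{itemize}
In particular, extensions of index $p$, which are the obstacle addressed in
\cite{EL1}, are treated here from textbook facts. As in \cite{EL1,EL2}, we
quote K\"ulshammer's reduction and the description of the quasisimple case.
The latter depends on the classification.

\section{Conventions and quoted results}

Let $k$ be algebraically closed of characteristic $p$. Let $K$ be an algebraic
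closure of the fraction field of the Witt ring $W(k)$, and let $\cO$ be the
integral closure of $W(k)$ in $K$. Thus $\cO$ is a directed union of complete
discrete valuation rings with residue field $k$. We use it only to avoid
keeping track of roots of unity: a Morita equivalence over any of these rings
extends to $\cO$, and one over $\cO$ reduces to $k$. The blocks of $\cO G$
correspond to those of $kG$. The centre of a block is a local ring with residue
field $k$ in which Hensel's lemma holds.

Algebra homomorphisms are unital, Morita equivalences are linear over the
coefficient ring, and $\otimes$ means $\otimes_\cO$. An \emph{order} is an
$\cO$-algebra $A$, free of finite rank, with $K\otimes A$ semisimple.

We use textbook block theory \cite{Li,NT} freely, including the following
facts. Let $N\trianglelefteq G$, and let $B$ be a block of $G$ with defect
group $D$ covering a $G$-stable block $b$ of $N$.
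\begin{itemize}\itemsep0pt
\item[(F1)] $D\cap N$ is a defect group of $b$.
\item[(F2)] If $G/N$ is a $p$-group, then $B$ and $b$ have the same block
idempotent, and $G=ND$.
\end{itemize}
A block of $G$ is \emph{quasiprimitive} if all the blocks of normal subgroups
that it covers are $G$-stable. By the Fong--Reynolds theorem, every block is
Morita equivalent to a quasiprimitive block with an isomorphic defect group.

The following results are used only in Section~\ref{last}.

\begin{itemize}
\item[(K)] (K\"ulshammer \cite{Ku95}; see the theorem in \S5 and its proof.)
Let $B$ be a quasiprimitive block of $kG$ with defect group $D$, let
$H=\langle D^g:g\in G\rangle$, and let $b$ be the block of $kH$ covered by $B$.
Then $B$ is Morita equivalent to a crossed product of a basic algebra of $b$
with a $p'$-group of order bounded in terms of $|D|$. A given
finite-dimensional algebra and a given $p'$-group have only finitely many
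crossed products up to isomorphism. So $|D|$ and the Morita class of $b$ leave
finitely many possibilities for the Morita class of $B$.

\item[(N)] (K\"ulshammer \cite{Ku85}.) A block of $\cO G$ with a normal abelian
defect group $P$ is Morita equivalent to a twisted group algebra
$\cO_\alpha[P\rtimes E]$. Here $E$ is a $p'$-subgroup of $G/C_G(P)$, and
$\alpha$ is inflated from the finite group $H^2(E,\cO^\times)$.

\item[(Q)] (\cite[Theorem 6.1]{EKKS}.) Let $p=2$, let $L$ be quasisimple, and
let $c$ be a block of $\cO L$ with abelian defect group $P$. Then one of the
following holds.
\begin{itemize}\itemsep0pt
\item[(a)] $c$ is principal and $L/Z(L)$ is $\mathrm{SL}_2(2^a)$ or $J_1$; or
$L=Co_3$.
\item[(b)] $c$ is covered by a nilpotent block of a group containing $L$ as a
normal subgroup. By \cite[Corollary 4.3]{Pu}, $c$ is then Morita equivalent to
its Brauer correspondent in $\cO N_L(P)$.
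\item[(c)] $c$ is Morita equivalent to $c_0\otimes c_1$, where $c_0$ is a block
of an abelian group and $c_1$ is a block with Klein four defect groups. By
\cite{Li94}, $c_1$ lies in one of three Morita classes.
\item[(d)] $c$ is principal and $L={}^2G_2(q)$ with $q\ge27$. Here $|P|=8$, and
by \cite{LM} the Cartan matrix of $c$ does not depend on $q$.
\end{itemize}
\end{itemize}

\section{The structure theorem}

The first lemma is essentially due to Koshitani and K\"ulshammer \cite{KK}; see
also \cite[Theorem 2.1]{EL0} and \cite[Theorem 3.15]{EL1}. We prove it in full.

\begin{lem}\label{unit}
Let $B$ be a block of $\cO G$ with abelian defect group $D$, covering a
$G$-stable block $b=\cO Ne$ of a normal subgroup $N$. For each $u\in D$, the
set $bu$ contains a unit of $Z(\cO[ND]e)$. In particular $u$ acts on $b$ as an
inner automorphism.
\end{lem}

\begin{proof}
Put $M=ND$, and let $\bar e$ be the image of $e$ in $kN$. By (F2), $e$ is a
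block idempotent of $\cO M$. Since $B=Be$, we have $\Br_D(\bar e)\ne0$. So $D$
lies in a defect group $D_1$ of $\cO Me$. By (F1), $D_1\cap N=D\cap N$, and
hence $D_1=D(D_1\cap N)=D$.

Choose a block idempotent $f$ of $kC_M(D)$ with $f\Br_D(\bar e)=f$, and let $T$
be its stabiliser in $N_M(D)$. The inertial quotient $T/C_M(D)$ is a
$p'$-group, so $D=[D,T]\times C_D(T)$. As $M/N$ is abelian, $[D,T]\le N$. Since
$bu$ depends only on $Nu$, we may assume that $u\in C_D(T)$. Put
\[
 z=\Tr_T^{N_M(D)}(uf)\in Z(kC_M(D)).
\]
The distinct conjugates of $f$ are orthogonal, so
$z^{|D|}=\Tr_T^{N_M(D)}(f)$ is a nonzero idempotent. The block idempotent $f$
is supported on $p'$-elements, which lie in $N$. Hence $z$ is supported
on $Nu$.

Write $\bar e=\Tr_D^M(y)$ with $y\in(kM)^D$. Discarding the part of $y$
supported outside $N$, we may assume that $y\in kN$. Then
$a=\Tr_D^M(zy)\in Z(kM)$ is supported on $Nu$, and
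\[
 \Br_D(a)=\Tr_D^{N_M(D)}\bigl(z\Br_D(y)\bigr)=z\Br_D(\bar e)=z.
\]
Thus $\Br_D(a\bar e)=z$, so $a\bar e$ is not nilpotent. Lift $a$ to an
$\cO$-linear combination $\hat a$ of class sums of $M$ supported on $Nu$. Then
$\hat ae\in bu$ is a unit of the local ring $Z(\cO Me)$. Finally,
$\hat ae=vu$ with $v\in b^\times$, and $u$ acts on $b$ as $v^{-1}$ does.
\end{proof}

The group $U$ in the next proof comes from Dade's Clifford theory of blocks
\cite{Da}.

\begin{thm}\label{structure}
Let $B$ be a quasiprimitive block of $\cO G$ with abelian defect group $D$. Let
$H=\langle D^g:g\in G\rangle$, and let $b$ be the block of $\cO H$ covered by
$B$. Then there are finite groups $L_1,\dots,L_r$, each quasisimple or a
$p'$-group, blocks $c_i$ of $\cO L_i$ with defect groups $P_i$, and an algebra
homomorphism $\varphi\colon c=c_1\otimes\dots\otimes c_r\to b$ such that
\begin{itemize}\itemsep0pt
\item[\rm(i)] $b=\varphi(c)Z(b)$;
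\item[\rm(ii)] each $P_i$ is abelian, and $\prod_i|P_i:P_i\cap Z(L_i)|\le|D|$.
\end{itemize}
\end{thm}

\begin{proof}
For $N\trianglelefteq G$ let $b_N=\cO Ne_N$ be the block covered by $B$. The
elements of $G$ that act on $b_N$ as inner automorphisms form a normal
subgroup. It contains $D$ by Lemma~\ref{unit}, so it contains $H$. In
particular
\begin{equation}\label{central}
 Z(b_N)e_H\subseteq Z(b)\qquad\text{if }N\le H.
\end{equation}
Note also that $e_Ne_M=e_M$ for normal subgroups $N\le M$ of $G$.

\medskip\noindent\emph{Step 1: one chief factor.}
Let $X=M/N$ be a chief factor of $G$ with $M\le H$. Put $Z=Z(b_N)$ and
$\Delta=(D\cap M)N/N$. Let $U$ be the group of those elements $vg$, with
$v\in b_N^\times$ and $g\in M$, that centralise $b_N$. Since $M$ acts on $b_N$
by inner automorphisms, $vg\mapsto gN$ gives a central extension
\[
 1\to Z^\times\to U\to X\to1 .
\]
Choosing $u_x\in U$ above each $x\in X$, we have
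\begin{equation}\label{graded}
 \cO Me_N=\bigoplus_{x\in X}b_Nu_x,\qquad
 C:=(\cO Me_N)^N=\bigoplus_{x\in X}Zu_x.
\end{equation}
The preimage $U_\Delta$ of $\Delta$ in $U$ is abelian. Indeed, it is generated
by $Z^\times$ and the units that Lemma~\ref{unit} provides for $u\in D\cap M$,
and these commute. There are three cases.

\emph{$X$ is a $p$-group.} By (F1) and (F2), $\Delta=X$ and $e_M=e_N$. So $U$
is abelian, and $U\subseteq Z(b_M)$ by \eqref{graded}. We attach no group
to $X$.

\emph{$X$ is an abelian $p'$-group}, of order $n$ say. By Hensel's lemma the
$n$th power map on $Z^\times$ is surjective, with kernel $\mu_n$ of order $n$.
As $n$ annihilates $H^2(X,Z^\times)$, the map
$H^2(X,\mu_n)\to H^2(X,Z^\times)$ is surjective. So $U$ has a finite
$p'$-subgroup mapping onto $X$. We attach this subgroup to $X$.

\emph{$X=S_1\times\dots\times S_t$ with each $S_j$ nonabelian simple.} The
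preimage of $S_j$ in $U$ has centre of finite index, so its derived subgroup is
finite by Schur's theorem. This derived subgroup is a perfect central extension
of $S_j$, hence quasisimple. The $t$ groups so obtained commute modulo
$Z^\times$, so they commute by the three subgroups lemma. We attach them
to $X$.

\medskip\noindent\emph{Step 2: proof of {\rm(i)}.}
Fix a chief series of $G$ through $H$, and let $L_1,\dots,L_r$ be all the
groups attached to its factors below $H$. In each of the three cases,
\eqref{central} and \eqref{graded} show that $\cO Me_H$ lies in the algebra
generated by $\cO Ne_H$, $Z(b)$ and the $L_ie_H$ with $L_i$ attached to $M/N$.
By induction along the series, $b$ is generated by $Z(b)$ and all the $L_ie_H$.

A group attached to $M/N$ lies in $\cO M$, while groups attached to higher
factors centralise $M$. So the groups $L_ie_H\le b^\times$ commute pairwise,
and multiplication defines a homomorphism
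$\cO L_1\otimes\dots\otimes\cO L_r\to b$. Its image and $Z(b)$ generate $b$, so
it maps each $Z(\cO L_i)$ into the local ring $Z(b)$. Hence exactly one block
idempotent $\varepsilon_i$ of $\cO L_i$ maps to $e_H$, and the others map to
$0$. Taking $c_i=\cO L_i\varepsilon_i$ gives (i).

\medskip\noindent\emph{Step 3: proof of {\rm(ii)}.}
If $L_i$ is a $p'$-group then $P_i=1$. So consider a nonabelian factor $X=M/N$,
with the notation of Step~1, and number its attached groups $L_1,\dots,L_t$.
Put $L=L_1\times\dots\times L_t$ and
$\varepsilon=\varepsilon_1\otimes\dots\otimes\varepsilon_t$. We have
$L/Z(L)=X$; let $Y\le L$ be the preimage of $\Delta$. We claim that $Y$
contains a defect group of $\cO L\varepsilon$.

Let $\bar C=C/J(Z)C$, a $k$-algebra of dimension $|X|$. Multiplication gives a
homomorphism $\psi\colon\cO L\to C$. By \eqref{graded} it induces a surjection
$kL\to\bar C$, which sends $Z(L)$ to scalars by a character
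$\lambda\colon Z(L)\to k^\times$. Put $V=O_p(Z(L))\le\ker\lambda$. Comparing
dimensions, we may identify
\[
 \bar C=k[L/V]e_\lambda ,
\]
where $e_\lambda$ is the idempotent of $\lambda$ for the central $p'$-subgroup
$Z(L)/V$. As $V$ is a central $p$-subgroup, the image $\bar\varepsilon$ of
$\varepsilon$ in $k[L/V]$ is a block idempotent, and its defect groups are the
quotients by $V$ of those of $\varepsilon$.

Let $\bar e_M$ be the image in $\bar C$ of $e_M\in Z(C)$. The idempotent
$\psi(\varepsilon)e_M$ is nonzero, because its product with $e_H$ is $e_H$. So
it does not lie in $J(Z)C\subseteq J(C)$. Thus
$\bar\varepsilon\bar e_M\neq0$, and therefore
$\bar\varepsilon\bar e_M=\bar\varepsilon$.

By (F1), $b_M$ has defect group $D\cap M$, so
$e_M=\Tr_{(D\cap M)N}^M(y)$ for some $y\in C$ fixed by $D\cap M$. An element
$g\in M$ acts on $C$ as any element of $U$ above $gN$ does, since $b_N$
centralises $C$. Hence $\bar e_M=\Tr_{Y/V}^{L/V}(\bar y)$, and so
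$\bar\varepsilon=\Tr_{Y/V}^{L/V}(\bar\varepsilon\bar y)$. This proves the
claim.

After conjugation we therefore have $P_1\times\dots\times P_t\le Y$. Each $P_j$
then lies in $U_\Delta$ and is abelian. Moreover
\[
 \prod_{j=1}^t|P_j:P_j\cap Z(L_j)|\le|\Delta|=|D\cap M:D\cap N|.
\]
Multiplying over the factors of the series gives (ii).
\end{proof}

\section{Changing the centre}

The finiteness of the number of centres goes back to Cliff, Plesken and Weiss
\cite{CPW}. It comes from the Galois symmetry of the character table, which
also underlies \cite[\S3]{EL1}.

\begin{lem}\label{centres}
Up to isomorphism, only finitely many $\cO$-algebras are centres of blocks of
defect at most $d$.
\end{lem}

\begin{proof}
Let $b$ be such a block of $\cO G$. By the Brauer--Feit theorem,
$n=|\Irr(b)|\le p^{2d}$. The central characters identify $Z(b)$ with the
subalgebra $\Lambda$ of $\cO^n$ spanned by the vectors
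\[
 v_g=\bigl(|g^G|\chi(g)/\chi(1)\bigr)_{\chi\in\Irr(b)}\qquad(g\in G).
\]
As $p^d\chi(1)/|G|\in\cO$, the character idempotents satisfy
$p^de_\chi\in Z(b)$. So $p^d\cO^n\subseteq\Lambda$.

Write $\zeta_l$ for a primitive $l$th root of unity, and put $m=|G|_{p'}$,
$R=\ZZ_p[\zeta_{p^d}]$ and $R'=R[\zeta_m]$. By Brauer's vanishing theorem,
$v_g=0$ unless the $p$-part of $g$ has order at most $p^d$. Hence
$v_g\in R'^{\,n}$ for all $g$. An element of the Galois group of $R'/R$, applied
to the coordinates, sends $v_g$ to $v_{g^s}$ for some $s$ prime to $|G|$. So the
coordinatewise trace $\operatorname{tr}(\beta v_g)$ lies in $\Lambda\cap R^n$
for all $\beta\in R'$. Since $R'/R$ is unramified, $R'$ has $R$-bases
$(\beta_i)$ and $(\beta_i^*)$ that are dual for the trace form, and
$v_g=\sum_i\beta_i^*\operatorname{tr}(\beta_iv_g)$.

Thus $\Lambda$ is the $\cO$-span of the group $\Lambda\cap R^n$. This group
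lies between $p^dR^n$ and $R^n$, and $R^n/p^dR^n$ is finite.
\end{proof}

\begin{lem}\label{finite}
Fix $d$ and an order $A$. Consider the blocks $b$ of defect at most $d$ that
admit a homomorphism $\varphi\colon c\to b$ with $b=\varphi(c)Z(b)$, where $c$
is Morita equivalent to $A\otimes R$ for some commutative $\cO$-algebra $R$.
These blocks fall into finitely many Morita classes.
\end{lem}

\begin{proof}
Identify $A\otimes R$ with $iM_m(c)i$ for a full idempotent $i$ of a matrix
algebra $M_m(c)$, and extend $\varphi$ to matrices. Then $j=\varphi(i)$ is a
full idempotent of $M_m(b)$. So $b'=jM_m(b)j$ is Morita equivalent to $b$, its
centre is $Z=jZ(b)\cong Z(b)$, and $b'=\varphi(A\otimes R)Z$. The last equation
shows that $\varphi$ maps the centre of $A\otimes R$ into $Z$. Hence
$b'=\varphi(A)Z$, and $\varphi$ restricts to a homomorphism
$\theta\colon Z(A)\to Z$. We obtain a surjection of $Z$-algebras
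\[
 \mu\colon A\otimes_{Z(A)}Z\to b',\qquad a\otimes z\mapsto\varphi(a)z.
\]

Now $K\otimes A$ is a product of full matrix algebras over $K$, and
$K\otimes Z\cong K^n$ for some $n$. After tensoring with $K$, the source of
$\mu$ is therefore a product of $n$ full matrix algebras, one for each
primitive idempotent of $K\otimes Z$. None of these idempotents is zero in
$K\otimes b'$, so $K\otimes\mu$ is injective. As $b'$ is torsion-free,
\[
 b'\cong\bigl(A\otimes_{Z(A)}Z\bigr)/(\cO\text{-torsion}).
\]
Thus $b'$ is determined by $Z$ and $\theta$. There are finitely many choices
for $Z$ by Lemma~\ref{centres}. For each there are finitely many $\theta$,
since $\theta$ is determined by $K\otimes\theta$, which is a $K$-algebra
homomorphism between finite products of copies of $K$.
\end{proof}

\section{Proof of the Main Theorem}\label{last}

Let $p=2$. We first put (Q) in the form we need.

\begin{lem}\label{quasi}
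For each $d$ there is a finite set $\mathcal A_d$ of orders with the following
property. Let $L$ be quasisimple, and let $c$ be a block of $\cO L$ with abelian
defect group $P$ such that $|P:P\cap Z(L)|\le2^d$. Then $c$ is Morita equivalent
to $A\otimes R$ with $A\in\mathcal A_d$ and $R$ commutative.
\end{lem}

\begin{proof}
We go through the cases of (Q). In case (a) we have $2^a\le2^d$ when $a$
occurs, so there are only finitely many groups $L$. Case (c) is immediate, with
$R=c_0$.

In case (b), (N) shows that $c$ is Morita equivalent to
\[
 \cO_\alpha[P\rtimes E]\cong
 \cO_\alpha\bigl[[P,E]\rtimes E\bigr]\otimes\cO C_P(E),
\]
where $E\le N_L(P)/C_L(P)$ has odd order. Since $E$ centralises $P\cap Z(L)$,
we have $|[P,E]|=|P:C_P(E)|\le2^d$. Also $E$ acts faithfully on $[P,E]$. So
there are finitely many possibilities for the first tensor factor.

In case (d) we use that principal blocks are defined over $\ZZ_2$ (compare
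\cite{Hi} and \cite[\S3]{EEL}). Let $\Lambda=i\,\ZZ_2L\,i$ be a basic algebra of
the principal block of $\ZZ_2L$, so that $c$ is Morita equivalent to
$\cO\otimes_{\ZZ_2}\Lambda$. As $\Lambda/J(\Lambda)$ is a product of finite
fields, $k\otimes_{\ZZ_2}\Lambda$ is basic. So the rank of $\Lambda$ is the sum
of the Cartan invariants of $c$, which does not depend on $q$. Let $\Gamma$ be a
maximal $\ZZ_2$-order of $\mathbb Q_2L$ containing $\ZZ_2L$. Then
$|L|\Gamma\subseteq\ZZ_2L$ \cite[(41.1)]{Re}, so
$8\,i\Gamma i\subseteq\Lambda\subseteq i\Gamma i$, and $i\Gamma i$ is again
maximal. There are finitely many maximal $\ZZ_2$-orders of a given rank, by
their structure theory \cite[\S\S14, 17]{Re} and because $\mathbb Q_2$ has
finitely many extensions of each degree. Hence there are finitely many
possibilities for $\Lambda$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $B$ be a block of $\cO G$ with abelian defect group $D$ of order at most
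$2^d$. We may assume that $B$ is quasiprimitive. Take $H$, $b$, the $c_i$ and
$\varphi\colon c\to b$ from Theorem~\ref{structure}. By (F1), $b$ has defect
group $D$.

If $P_i\le Z(L_i)$, then by (N) the block $c_i$ is Morita equivalent to the
commutative algebra $\cO P_i$. By Theorem~\ref{structure}(ii) there are at most
$d$ other indices $i$. For each of these, $L_i$ is quasisimple and
Lemma~\ref{quasi} applies to $c_i$. So $c$ is Morita equivalent to $A\otimes R$,
where $R$ is commutative and $A$ is a tensor product of at most $d$ members of
$\mathcal A_d$.

There are finitely many such $A$. By Lemma~\ref{finite}, $b$ lies in one of
finitely many Morita classes, depending only on $d$. The same then holds for
$k\otimes b$, and by (K) for $k\otimes B$.
\end{proof}

Restricting to defect groups of rank at most $4$ or of order at most $64$ gives
the main theorem of \cite{EL1}.

\end{document}
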